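\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\comp}{\subset\subset}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Con}{{\mathsf C}}
\newcommand{\Cur}{{\mathsf R}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Riem}{{\mathrm{Riem}}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Generalized pseudo-Riemannian geometry\\ and the Geroch--Traschen class}
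\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sharp forms of the Fundamental Lemma of generalized pseudo-Riemannian geometry and of its consistency with distribution theory. A symmetric Colombeau tensor field has a unique Levi-Civita connection if and only if its determinant is invertible. Every nondegenerate metric of class $H^1_\loc\cap L^\infty_\loc$ is the shadow of a generalized metric whose connection and curvature have the correct shadows, provided only that the manifold carries some generalized metric of that index. No continuity or stability is assumed. We also decide, in each dimension and signature, the question of Geroch and Traschen whether all such metrics are $H^1$-limits of smooth ones. For four-dimensional spacetimes this holds exactly when the manifold admits a smooth Lorentzian metric. Finally, in dimension at least three, convergence in $\CC^0$ and in all $W^{1,p}$, $p<2$, allows the curvature to have any shadow.
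\end{abstract}

\section{Introduction}\label{intro}

Kunzinger and Steinbauer \cite{KS} developed pseudo-Riemannian geometry within Colombeau's special algebra. Their central result is a Fundamental Lemma, which assigns a unique Levi-Civita connection to each generalized metric (\cite{KS}, Th.\ 5.2). Consistency theorems tie it to the classical theory: if $\hat g$ is $\CC^k$-associated with a classical metric $g$, then its connection is $\CC^{k-1}$-associated and its curvature is $\CC^{k-2}$-associated with those of $g$ (\cite{KS}, Prop.\ 5.4 and Th.\ 6.2).

Distributional curvature exists for a much larger class, the nondegenerate metrics in $H^1_\loc\cap L^\infty_\loc$ of Geroch and Traschen \cite{GT} (see also \cite{LM}). The comparison with this class was left open in \cite{KS}. The best result known to us is due to Steinbauer and Vickers (\cite{SV}, Th.\ 5.1). They prove consistency for metrics satisfying an additional \emph{stability} condition, which ensures that convolution preserves nondegeneracy. Their theorem also gives a partial answer to a question from \cite{GT}: continuous metrics of this class are $H^1_\loc$-limits of smooth metrics, uniformly bounded together with their inverses, but is continuity needed? For related results in the full Colombeau algebra see \cite{NV}.

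The present paper removes the additional hypotheses. In Section \ref{fund} we prove the converse of the Fundamental Lemma. Thus a singular metric can enter the theory only through a tensor field with invertible determinant, and convolution need not provide one (Example \ref{hedgehog}). Section \ref{models} introduces the more general regularizations that we use instead. In Section \ref{strong} we answer the question of Geroch and Traschen (Theorem \ref{strongthm}). The answer is always positive for definite metrics and for surfaces. For Lorentzian metrics in dimension at least four it depends on a single obstruction class, and in all other cases there are local counterexamples. Section \ref{osc} studies oscillations concentrated near a point. They lead in Section \ref{cons} to our main result, Theorem \ref{main}: \emph{in every dimension and signature, each Geroch--Traschen metric is represented consistently by a generalized metric, as soon as the manifold carries any generalized metric of that index.} Theorem \ref{flex} shows that $H^1$ is the exact threshold in the Sobolev scale $W^{1,p}$ at which consistency becomes automatic. Section \ref{gr} contains applications to general relativity.

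Section \ref{strong} adapts to bundles arguments of Schoen and Uhlenbeck \cite{SU}, Bethuel and Zheng \cite{BZ}, and White \cite{Wh} on Sobolev maps, whose general theory is due to Bethuel \cite{Be} and Hang and Lin \cite{HL}. That oscillations of a metric leave a trace in the limit of the curvature is the familiar backreaction effect \cite{Bu,GW}, and our use of plane waves follows the pattern of compensated compactness \cite{Ta}. For the scalar curvature of Riemannian metrics there are flexibility theorems by Lohkamp \cite{Lo}, by Aliouane, Rifford and Theilli\`ere \cite{ART}, and by Wan \cite{Wan}, who also notes rigidity under $\CC^0\cap H^1$-convergence. These prescribe one scalar pointwise. Theorem \ref{flex} prescribes the whole curvature tensor, in any signature, as a distributional limit.

We close this section by fixing notation. $X$ is a connected, paracompact smooth manifold without boundary, of dimension $n$. Norms refer to a smooth Riemannian metric $h$ with Levi-Civita connection $\nabla$ and volume density $dV$. We write $V\comp X$ for relatively compact open sets and fix an exhaustion $V_1\comp V_2\comp\dots$ of $X$.

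A net $(u_\eps)_{\eps\in(0,1]}$ of smooth tensor fields is \emph{moderate} if, on each compact set, each derivative is $O(\eps^{-N})$ for some $N$. A moderate net is \emph{negligible} if $u_\eps=O(\eps^m)$ on compact sets for all $m$. The quotient spaces are denoted by $\gs(X)$ and $\gs^r_s(X)$. We write $u\approx w$, and call $w$ the \emph{shadow} of $u$, if $u_\eps\to w$ in distributions. $\CC^k$-association means convergence in $\CC^k_\loc$. By \cite{KS}, Prop.\ 2.1, $u\in\gs(X)$ is invertible if and only if on each compact set $|u_\eps|\ge\eps^m$ for some $m$ and all small $\eps$.

A \emph{generalized metric of index $\nu$} is a symmetric $\hat g\in\gs^0_2(X)$ with invertible determinant which on each $V\comp X$ is represented, for small $\eps$, by smooth metrics of index $\nu$. A \emph{generalized connection} is a map $\hat D:\gs^1_0(X)\times\gs^1_0(X)\to\gs^1_0(X)$ obeying the usual axioms over $\gs(X)$. It has Christoffel symbols in $\gs$ in each chart, and its curvature is computed on representatives.

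\section{The Fundamental Lemma}\label{fund}

For smooth tensor fields, parallel transport spreads a degeneracy over the whole manifold. In the generalized setting it spreads it over a ball of radius $\eps^N$, and this suffices to destroy uniqueness.

\begin{theorem}\label{fl}
For a symmetric $\hat g\in\gs^0_2(X)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\det\hat g$ is invertible.
\item[(ii)] There is exactly one torsion-free generalized connection $\hat D$ satisfying
$\xi\,\hat g(\eta,\zeta)=\hat g(\hat D_\xi\eta,\zeta)+\hat g(\eta,\hat D_\xi\zeta)$ for all $\xi,\eta,\zeta\in\gs^1_0(X)$.
\end{itemize}
\end{theorem}

\pr (i) $\Rightarrow$ (ii) is \cite{KS}, Th.\ 5.2, whose proof does not use the index.

(ii) $\Rightarrow$ (i): Take a symmetric representative $(g_\eps)_\eps$ and suppose that $\det\hat g$ is not invertible. Then in some chart there are a compact set $K$, points $x_k\in K$ and numbers $\eps_k\searrow0$ with $|\det g_{\eps_k}(x_k)|\le\eps_k^{nk}$. Hence $|g_{\eps_k}(x_k)v_k|\le\eps_k^k$ for some unit eigenvector $v_k$.

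Let $\Gamma_\eps$ represent the Christoffel symbols of $\hat D$, viewed as bilinear maps. Choose $N\ge1$ with $|\Gamma_\eps|\le\eps^{-N}$ near $K$ for small $\eps$. For large $k$, $\eps=\eps_k$ and $|y|\le\eps^N$ solve
\[
\pa_tU_k(t,y)=-\Gamma_\eps(x_k+ty)\big(y,U_k(t,y)\big),\qquad U_k(0,y)=v_k,\qquad 0\le t\le1 .
\]
The coefficient has norm at most $1$. Each $y$-derivative of $U_k$ solves an equation with the same coefficient, and with a source built from derivatives of $\Gamma_\eps$ and lower derivatives of $U_k$. By Gronwall's inequality and induction, each derivative is bounded by a fixed power of $1/\eps$.

Since $\hat D$ is metric, the covector $\omega=g_\eps(x_k+ty)(U_k,\cdot)$ satisfies $\pa_t\omega=\omega\circ\Gamma_\eps(y,\cdot)+O(\eps^m)$ for all $m$. Also $|\omega|\le\eps_k^k$ at $t=0$. So $\omega=O(\eps^m)$ for all $m$.

Let $\chi$ be a cut-off supported in the unit ball with $\chi(0)=1$. Put
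\[
w_{\eps_k}(x_k+y)=\chi(y/\eps_k^N)\,U_k(1,y)
\]
for large $k$, and $w_\eps=0$ for all other $\eps$. This defines $w\in\gs^1_0(X)$, compactly supported in the chart, with $\hat g(w,\cdot)=0$. Moreover $w\neq0$, because $|w_{\eps_k}(x_k)|=1$. Then $\hat D_\xi\eta+\xi^1\eta^1w$ is a second torsion-free metric connection, a contradiction. \ep

\section{Models of Geroch--Traschen metrics}\label{models}

Fix an index $\nu$, and let $\M\subseteq S^2T^*X$ be the bundle of scalar products of index $\nu$. Its points are written $(x,q)$. For a continuous function $\kappa>1$ on $X$, let $\M(\kappa)$ be the open set of those $(x,q)$ for which all eigenvalues of $q$ relative to $h$ have modulus strictly between $1/\kappa(x)$ and $\kappa(x)$.

A \emph{GT-metric} is an $H^1_\loc$-section $g$ of $\M$ such that $g$ and $g^{-1}$ are locally bounded. These are the nondegenerate gt-regular metrics of \cite{SV}. Given $g$, we always choose $\kappa>2$ such that $g$ takes values in $\M(\kappa/2)$ almost everywhere.

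Since weak limits do not commute with raising indices, we treat all index positions and density weights at once. Let $\A\to X$ be the bundle of algebraic curvature tensors of type $(0,4)$. By \emph{test fields} we mean smooth, compactly supported maps on $\M$ with
\[
\Theta(x,q)\in(T_x^*X\otimes S^2T_x^*X)^*,\qquad \Phi(x,q)\in\A_x^* .
\]
For a smooth metric $g$ set
\begin{equation}\label{CR}
\Con_g(\Theta)=\int\Theta(x,g)\cdot\nabla g\,dV,\qquad
\Cur_g(\Phi)=\int\Phi(x,g)\cdot\Riem(g)\,dV .
\end{equation}
In a chart we absorb the density of $dV$ into the test field. With $2\Gamma_{ebc}=\pa_bg_{ec}+\pa_cg_{eb}-\pa_eg_{bc}$, and a sign convention which plays no role,
\begin{equation}\label{riem}
\begin{split}
R_{abcd}={}&\tfrac12(\pa_b\pa_cg_{ad}+\pa_a\pa_dg_{bc}-\pa_a\pa_cg_{bd}-\pa_b\pa_dg_{ac})\\
&+g^{ef}(\Gamma_{ebc}\Gamma_{fad}-\Gamma_{ebd}\Gamma_{fac}).
\end{split}
\end{equation}
For $\Phi$ supported over the chart, one integration by parts gives
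\begin{equation}\label{ibp}
\Cur_g(\Phi)=\int\big(b_\Phi(x,g)\cdot\pa g+e_\Phi(x,g)(\pa g,\pa g)\big)\,dx .
\end{equation}
Here $b_\Phi$ is linear in $\pa_x\Phi$. The quadratic form $e_\Phi$ is linear in $\Phi$ and $\pa_q\Phi$, with coefficients smooth in $q$.

If the test fields are extended by zero, (\ref{CR}) and (\ref{ibp}) hold for all smooth symmetric tensor fields. As $\Theta$, $b_\Phi$ and $e_\Phi$ are bounded and continuous, $\Con_g$ and $\Cur_g$ extend uniquely by $H^1_\loc$-continuity to all symmetric $g\in H^1_\loc$. For a GT-metric, this integration by parts is the definition of distributional curvature in \cite{GT}.

\begin{definition}\label{model}
Let $g$ be a GT-metric of index $\nu$. A generalized metric $\hat g=[(g_\eps)_\eps]$ of index $\nu$ is a \emph{model} of $g$ if $g_\eps\to g$ in $L^1_\loc$ and $g_\eps$, $g_\eps^{-1}$ are uniformly bounded on each compact set for small $\eps$. The model is called
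\begin{itemize}
\item[(i)] \emph{consistent} if $\Con_{g_\eps}(\Theta)\to\Con_g(\Theta)$ and $\Cur_{g_\eps}(\Phi)\to\Cur_g(\Phi)$ for all test fields;
\item[(ii)] \emph{strong} if $g_\eps\to g$ in $H^1_\loc$.
\end{itemize}
\end{definition}

By the continuity just noted, strong models are consistent (cf.\ \cite{GT}, Th.\ 2). Because of the uniform bounds, compact support in $q$ is no restriction on the test fields. Hence a consistent model satisfies $\hat g\approx g$, $\hat g^{-1}\approx g^{-1}$, $\hat D_\xi\eta\approx D_\xi\eta$ for smooth $\xi,\eta$, and
\[
\hat R_{abc}{}^d\approx R_{abc}{}^d,\qquad \hat R_{ab}\approx R_{ab},\qquad \hat R\approx R,\qquad \hat G_{ab}\approx G_{ab}.
\]
The same holds after multiplication by any smooth function of the metric.

The next lemma reduces the construction of models to that of sequences.

\begin{lemma}\label{slow}
Let $g_k$ be smooth metrics on $V_k$ with values in $\M(2\kappa)$ such that $g_k\to g$ in $L^1_\loc$. Then $g$ has a model with $g_\eps=g_{k(\eps)}$ on $V_{k(\eps)-1}$, where $k(\eps)\to\infty$ as $\eps\to0$.
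\end{lemma}

\pr Multiply $g_k$ by a cut-off supported in $V_k$ and equal to $1$ on $V_{k-1}$. Choose $\eps_k\searrow0$ such that the $\CC^k$-norm of the product is at most $1/\eps_k$, and set $k(\eps)=k$ for $\eps_{k+1}<\eps\le\eps_k$. Every derivative of the resulting net is $O(1/\eps)$. On compact sets its determinant is eventually bounded away from zero. \ep

For $(x,q)\in\M$ let $P(q)$ be the $h$-orthogonal projection onto the negative spectral subspace of $h^{-1}q$, and let $B(q)$ be the absolute value of $h^{-1}q$. Both depend smoothly on $(x,q)$. We identify the Grassmann bundle $\mathrm{Gr}_\nu(TX)$ with the bundle of orthogonal projections of rank $\nu$. Moving $B(q)$ linearly to the identity retracts each fibre of $\M(\kappa)$ onto a Grassmannian.

We shall often use that composition with a smooth map preserves $H^1$-convergence of sequences with values in a compact subset of its domain.

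\begin{lemma}\label{split}
Let $g$ be a GT-metric and $V\comp X$. Suppose that smooth sections $P_j$ of $\mathrm{Gr}_\nu(TV)$ converge to $P(g)$ in $L^1(V)$, resp.\ $H^1(V)$. Then $g$ is the limit in $L^1(V)$, resp.\ $H^1(V)$, of smooth metrics with values in $\M(\kappa)$.
\end{lemma}

\pr Mollify $B(g)$ with nonnegative kernels in local orthonormal frames, and patch by a partition of unity. This gives smooth self-adjoint $B_j\to B(g)$ in $H^1(V)$, with eigenvalues in $(1/\kappa,\kappa)$ for large $j$. Define $g_j$ by
\[
h^{-1}g_j=(1-P_j)B_j(1-P_j)-P_jB_jP_j .
\]
Then $g_j$ takes values in $\M(\kappa)$, and the same polynomial in $P(g)$, $B(g)$ yields $g$. \ep

\section{Strong models}\label{strong}

A Lorentzian GT-metric, although discontinuous, has a well-defined time-orientation bundle. To see this we use the lifting theorem of Bethuel and Chiron \cite{BC} in the following form: every $H^1$-map from a ball into $\R P^{n-1}$ lifts to an $H^1$-map into $S^{n-1}$.

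Let $\nu=1$ (for $\nu=n-1$ consider $-g$). Take a locally finite cover of $X$ by small geodesically convex balls $U_i$. On $U_i$ write $P(g)=t_i\otimes t_i$ with a unit vector field $t_i\in H^1$. An $H^1$-function with values $\pm1$ is constant on connected sets. Hence $t_i=c_{ij}t_j$ on $U_i\cap U_j$ with constants $c_{ij}=\pm1$. This cocycle defines a real line bundle $L_g$, and the $t_i$ define a unit $H^1_\loc$-section $t$ of
\[
F=TX\otimes L_g .
\]
The bundle $L_g$ embeds in $TX$ if and only if $F$ has a smooth unit section. On a noncompact $X$ this is automatic, since $F$ has rank $n$.

\begin{theorem}\label{strongthm}\
\begin{itemize}
\item[(i)] If $\nu\in\{0,n\}$ or $n\le2$, every GT-metric has a strong model.
\item[(ii)] If $n\ge4$ and $\nu\in\{1,n-1\}$, a GT-metric $g$ has a strong model if and only if $L_g$ is isomorphic to a subbundle of $TX$.
\item[(iii)] In the remaining cases, that is, $n=3$ with $\nu\in\{1,2\}$, or $2\le\nu\le n-2$, every manifold with a smooth metric of index $\nu$ carries a GT-metric of index $\nu$ which has no strong model, even near a single point.
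\end{itemize}
\end{theorem}

\pr By Lemmas \ref{slow} and \ref{split}, a strong model exists once $P=P(g)$ can be approximated in $H^1(V)$, for each $V\comp X$, by smooth sections of the Grassmann bundle.

(i) For $\nu\in\{0,n\}$, $P$ is constant. For $n=2$ we argue as in \cite{SU}. Mollify $P$ at a common scale $r$ in finitely many charts, and patch. By Poincar\'e's inequality, the distance of the result at $x$ from $\mathrm{Gr}_\nu(T_xX)$ is at most $C(r+\|\nabla P\|_{L^2(B(x,Cr))})$. This tends to $0$ uniformly on $V$. Now apply the fibrewise nearest point projection.

(ii) Let $\nu=1$, and suppose first that $F$ has a smooth unit section $s$. Let $V\comp V'\comp X$. Realize $F$ isometrically as a subbundle of $X\times\R^N$, with orthogonal projection $\sigma$. For $a\in\R^N$ with $|a|<1/2$ put
\[
s_a=\frac{s+\sigma a}{|s+\sigma a|}.
\]
These sections are uniformly bounded in $\CC^1(V')$. Let $\vartheta_a(x)\in[0,\pi]$ be the angle between $t(x)$ and $s_a(x)$. For each $x$ and small $r>0$, the set of $a$ with $\vartheta_a(x)<2r$ has measure at most $Cr^{n-1}$. By Fubini's theorem there is an $a$ with
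\begin{equation}\label{cap}
\int_Z(1+|\nabla t|^2)\,dV\le Cr^{n-1},\qquad Z=\{x\in V':\vartheta_a(x)<2r\}.
\end{equation}

As in \cite{BZ}, we now push $t$ out of this cap. Choose a smooth $\beta:[0,\pi]\to[r,\pi]$ with $\beta=\pi$ on $[0,r]$, $\beta(\vartheta)=\vartheta$ for $\vartheta\ge2r$, and $|\beta'|\le C/r$. The rule
\[
\cos\vartheta\;s_a+\sin\vartheta\;e\ \longmapsto\ \cos\beta(\vartheta)\;s_a+\sin\beta(\vartheta)\;e\qquad(e\perp s_a,\ |e|=1)
\]
is a smooth self-map of the sphere bundle of $F$, with first derivatives $O(1/r)$. The image $t'$ of $t$ equals $t$ off $Z$. So (\ref{cap}) gives
\[
\|t'-t\|^2_{H^1(V')}\le Cr^{n-3},
\]
which tends to $0$ because $n\ge4$.

The angle between $t'$ and $s_a$ is at least $r$. Stereographic projection from $s_a$ therefore turns $t'$ into a bounded $H^1$-section of the vector bundle $s_a^\perp$. Mollifying it and projecting back, we approximate $t'$ in $H^1(V)$ by smooth unit sections. Since $P=t\otimes t$, this proves sufficiency.

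For necessity we may assume that $X$ is compact and the cover finite. A strong model provides smooth line fields $P_k\to P$ in $H^1$. On $U_i$ write $P_k=t_{k,i}\otimes t_{k,i}$ with smooth unit fields $t_{k,i}$. These are bounded in $H^1$, since $|\nabla P_k|^2=2|\nabla t_{k,i}|^2$. A subsequence converges in $L^2$ to an $H^1$-lift of $P$, hence to $\pm t_i$. After changing signs, $t_{k,i}\to t_i$ for all $i$. For large $k$ the sign cocycle of the $t_{k,i}$ is then $(c_{ij})$. Thus $L_g$ is isomorphic to the range of $P_k$.

(iii) In these cases there is a smooth map $\varphi:S^2\to\mathrm{Gr}_\nu(\R^n)$ which is not null-homotopic. For $n=3$ send $\omega$ to $\R\omega$ or to $\omega^\perp$, and recall that $TS^2$ is nontrivial. For $2\le\nu\le n-2$ send $\ell\in\mathbb CP^1$ to $\ell\oplus\R^{\nu-2}\subseteq\mathbb C^2\oplus\R^{n-4}$; the tautological bundle pulls back to a bundle with $w_2\ne0$.

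By transversality there is a smooth $f:\R^n\to\R^3$ with $0$ as a regular value, equal to a nonzero constant outside a small ball, and equal to $x'=(x^1,x^2,x^3)$ near the origin. Set
\[
g=\delta-2\varphi(f/|f|),
\]
where $\delta$ is the Euclidean metric. As $f^{-1}(0)$ has codimension $3$, this is a GT-metric. It is constant outside the ball. A smooth metric on $X$ can be made constant near a point, and it equals this constant after a linear change of coordinates. So $g$ can be inserted into it.

Suppose that $g$ has a strong model near the origin. Taking $h=\delta$ there, we obtain smooth $P_k\to\varphi(x'/|x'|)$ in $H^1$. By Fubini's theorem a subsequence converges in $H^1(\Sigma)$ on some small sphere $\Sigma=\{|x'|=\rho,\ (x^4,\dots,x^n)=\mathrm{const}\}$. Each $P_k|_\Sigma$ is null-homotopic, since it extends to a ball.

On the other hand, the functions $|\nabla P_k|^2$ are equi-integrable on $\Sigma$. As in (i), there is an $r_0$ such that the mollifications of $P_k|_\Sigma$ at all scales $r\le r_0$ can be projected to the Grassmannian, for all $k$ and also for the limit $\varphi$. So these maps are homotopic to their projected mollifications at scale $r_0$, which converge uniformly. Hence $P_k|_\Sigma$ is homotopic to $\varphi$ for large $k$, a contradiction. \ep

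\section{Oscillations at a point}\label{osc}

In this section $n\ge3$. Points then have zero $H^1$-capacity, so near a point we can move a metric to any other value at no cost and let it oscillate there. We determine which changes of $\Con_g$ and $\Cur_g$ can be produced in this way.

Complete each of the two spaces of test fields in a Sobolev norm on $\M$ of order greater than $2+\frac12\dim\M$. We denote either Hilbert space by $\HH$, and the norms of $\HH$ and $\HH^*$ by $\|\cdot\|$. Elements of $\HH$ are of class $\CC^2$, and on each compact subset of $\M$ their $\CC^2$-norm is bounded by a multiple of $\|\cdot\|$.

Given $(x,q)\in\M$, any chart around $x$, symmetric matrices $A,A'$ and a covector $\xi$, define two elements of $\HH^*$ \emph{based at} $(x,q)$:
\begin{align*}
W(\Theta)&=(\pa_A\Theta)(x,q)\cdot(\xi\otimes A')-(\pa_{A'}\Theta)(x,q)\cdot(\xi\otimes A),\\
E(\Phi)&=e_\Phi(x,q)(\xi\otimes A,\xi\otimes A).
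\end{align*}
Here $\pa_A$ is the derivative with respect to $q$ in the direction $A$. For $\U\subseteq\M$ let $\mathcal W(\U)$ and $\mathcal E(\U)$ be the sets of finite sums of functionals $W$, resp.\ $E$, based at points of $\U$. The first is a vector space and the second is a convex cone.

\begin{lemma}\label{realize}
Let $V\comp X$, let $\U\subseteq\M|_V$ be open with connected fibres, and let $g$ be a smooth metric on $V$ with graph in $\U$. Let $\eta>0$ and $1\le p<2$. For each $\Lambda$ as below there is a smooth metric $g'$ with graph in $\U$, equal to $g$ outside a compact subset of $V$ of volume less than $\eta$, such that:
\begin{itemize}
\item[(i)] if $\Lambda\in\mathcal W(\U)$, then $\|\Con_{g'}-\Con_g-\Lambda\|<\eta$;
\item[(ii)] if $\Lambda\in\mathcal E(\U)$, then
\[
\|\Cur_{g'}-\Cur_g-\Lambda\|+\|\Con_{g'}-\Con_g\|+\|g'-g\|_{W^{1,p}}<\eta .
\]
\end{itemize}
\end{lemma}

\pr By iteration it suffices to treat one summand. We work in its chart and assume that it is based at $(0,q_0)$ and that $\xi\neq0$. Join $g(0)$ to $q_0$ by a smooth path $\gamma:[0,1]\to\U_0$. Let $\chi$ be a $[0,1]$-valued cut-off, supported in the unit ball and equal to $1$ for $|x|\le\frac12$. With $\chi_r(x)=\chi(x/r)$ put
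\[
g_r=\gamma(\chi_r)+(1-\chi_r)\big(g-g(0)\big).
\]
Then $g_r=g$ for $|x|\ge r$, and $g_r=q_0$ for $|x|\le r/2$. For small $r$, the graph of $g_r$ over $\{|x|\le r\}$ lies in a fixed compact subset of $\U$, and $|\pa g_r|\le C/r$ there. By (\ref{CR}) and (\ref{ibp}),
\[
\|g_r-g\|^2_{H^1}+\|\Con_{g_r}-\Con_g\|+\|\Cur_{g_r}-\Cur_g\|=O(r^{n-2}).
\]

Choose a smooth $\phi$ supported in $\{|x|<\frac12\}$ with $\int\phi^2=1$. Put $\phi_r(x)=r^{-n/2}\phi(x/r)$ and $\theta=\lambda\,\xi\cdot x$. We take $g'=g_r+u$, where $u$ is specified below and tends to $0$ uniformly as $\lambda\to\infty$. Thus the graph of $g'$ lies in $\U$ for large $\lambda$. Error terms in $\lambda$ refer to fixed $r$ and are uniform on the unit ball of $\HH$.

(i) Let $u=\sqrt2\,\lambda^{-1/2}\phi_r\,(A\cos\theta+A'\sin\theta)$. Then $u=O(\lambda^{-1/2})$ and $\pa u=O(\lambda^{1/2})$. Taylor expansion gives
\[
(\Con_{g'}-\Con_{g_r})(\Theta)=\int\big(\Theta(x,q_0)\cdot\pa u+(\pa_u\Theta)(x,q_0)\cdot\pa u\big)\,dx+O(\lambda^{-1/2}).
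\]
The first term is $O(\lambda^{-1/2})$ after integration by parts. Up to $O(\lambda^{-1})$, the second integrand is
\[
2\phi_r^2\,(\cos\theta\,\pa_A\Theta+\sin\theta\,\pa_{A'}\Theta)\cdot\big(\xi\otimes(A'\cos\theta-A\sin\theta)\big).
\]
Replacing the trigonometric factors by their means changes the integral by $O(\lambda^{-1})$. What remains is the average, with weight $\phi_r^2$, of the functionals $W$ based at $(x,q_0)$. It equals $W(\Theta)+O(r)$. Now choose first $r$ small and then $\lambda$ large.

(ii) Let $u=\sqrt2\,\lambda^{-1}\phi_rA\sin\theta$, so that $\pa u=\sqrt2\,\phi_r\cos\theta\;\xi\otimes A+O(\lambda^{-1})$. In (\ref{ibp}) we may replace $q_0+u$ by $q_0$ in the coefficients, with error $O(\lambda^{-1})$. The term containing $b_\Phi$ is then $O(\lambda^{-1})$ after integration by parts. Averaging $2\cos^2\theta$, we obtain
\[
(\Cur_{g'}-\Cur_{g_r})(\Phi)=\int\phi_r^2\,e_\Phi(x,q_0)(\xi\otimes A,\xi\otimes A)\,dx+O(\lambda^{-1}).
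\]
The integral equals $E(\Phi)+O(r)$. Finally, $\|\Con_{g'}-\Con_{g_r}\|\le C\|u\|_{W^{1,1}}$ and
\[
\|u\|_{W^{1,p}}\le Cr^{n/p-n/2}+O(\lambda^{-1}).
\]
Since $p<2$, we conclude as in (i). \ep

The following lemma is the algebraic core of the argument. It says that no nonzero expression linear in the curvature, with coefficients depending on the metric, has a sign on all plane waves.

\begin{lemma}\label{rigid}
Let $\U\subseteq\M$ be open and $\Phi\in\HH$. If $E(\Phi)\ge0$ for all $E\in\mathcal E(\U)$, then $\Phi=0$ on $\U$.
\end{lemma}

\pr Fix $(x,q_0)\in\U$ and coordinates in which $q_0$ is diagonal. We restrict $\Phi(x,\cdot)$ to diagonal matrices $q=\mathrm{diag}(q_1,\dots,q_n)$ near $q_0$, and write $\pa_i=\pa/\pa q_i$ in this proof. Put $\Phi_{ij}=\Phi\cdot(\alpha_{ij}\otimes\alpha_{ij})$, where $\alpha_{ij}=dx^i\wedge dx^j$.

For a diagonal metric depending on $x^k$ only, (\ref{riem}) gives
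\[
R_{ikik}=-\frac{q_i''}2+\frac{q_i'^2}{4q_i}+\frac{q_i'q_k'}{4q_k},\qquad
R_{ijij}=-\frac{q_i'q_j'}{4q_k}\qquad(i,j,k\text{ distinct}).
\]
All components not related to these by the curvature symmetries vanish.

Now let $\{i,j,k\}=\{1,2,3\}$, $\xi=dx^k$ and $A=\mathrm{diag}(A_1,A_2,A_3,0,\dots,0)$. The integration by parts leading to (\ref{ibp}) replaces $-\Phi_{ik}q_i''$ by $A_i\,\pa_A\Phi_{ik}$. Hence
\[
4E(\Phi)=\sum_{l\in\{i,j\}}\Big(2A_l\,\pa_A\Phi_{lk}+\Big(\frac{A_l^2}{q_l}+\frac{A_lA_k}{q_k}\Big)\Phi_{lk}\Big)-\frac{A_iA_j}{q_k}\,\Phi_{ij}.
\]
Set $\Delta=|q_1q_2q_3|^{1/2}$, $\Psi_{ij}=\Delta\Phi_{ij}$, and
\[
S=\frac{\Psi_{23}}{q_1}+\frac{\Psi_{13}}{q_2}+\frac{\Psi_{12}}{q_3}.
\]
Using $2\pa_A\Delta=\Delta\sum_{l\le3}A_l/q_l$, we find
\begin{equation}\label{key}
4\Delta\,E(\Phi)=2A_i\,\pa_A\Psi_{ik}+2A_j\,\pa_A\Psi_{jk}-A_iA_jS .
\end{equation}

This expression is nonnegative and affine in $A_k$, so the coefficient of $A_k$ vanishes. Letting the indices vary, we obtain
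\begin{equation}\label{first}
\pa_i\Psi_{ij}=0\qquad\text{for all distinct }i,j\in\{1,2,3\}.
\end{equation}
Then (\ref{key}) reduces to $A_iA_j(2\pa_j\Psi_{ik}+2\pa_i\Psi_{jk}-S)$, so the bracket vanishes. The three equations obtained in this way give
\begin{equation}\label{second}
\pa_k\Psi_{ij}=S/4 .
\end{equation}
Apply $\pa_i$ to (\ref{second}). By (\ref{first}) we get $\pa_iS=0$. On the other hand, the definition of $S$ together with (\ref{first}) and (\ref{second}) gives
\[
\pa_iS=\frac1{q_i}\Big(\frac S4-\frac{\Psi_{jk}}{q_i}\Big).
\]
So $\Psi_{jk}/q_i=S/4$ for each $i$. Summation yields $S=3S/4$. Hence $S=0$ and $\Phi_{12}=0$.

The $q_0$-orthogonal basis was arbitrary. Thus $\Phi(x,q_0)$ annihilates $\alpha\otimes\alpha$ for each decomposable two-form $\alpha$ whose plane is nondegenerate, and by density for all decomposable $\alpha$. These tensors span $\A_x$, because a curvature tensor is determined by its sectional curvatures. \ep

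\begin{proposition}\label{dense}\
\begin{itemize}
\item[(i)] Let $g$ be a GT-metric, $V\comp X$, $\zeta\in\CC_c^\infty(V)$ and $\U=\M(2\kappa)|_V$. There is a constant $C$ such that, for every smooth metric $g_1$ on $V$ with values in $\M(\kappa)$, the functional
\[
\Lambda(\Theta)=\Con_g(\zeta\Theta)-\Con_{g_1}(\zeta\Theta)
\]
has distance at most $C\|g-g_1\|_{L^1(V)}$ from $\mathcal W(\U)$.
\item[(ii)] Let $\U\subseteq\M$ be open. If $\Lambda\in\HH^*$ annihilates every $\Phi$ that vanishes on $\U$, then $\Lambda$ lies in the norm closure of $\mathcal E(\U)$.
\end{itemize}
\end{proposition}

\pr (i) The distance is the supremum of $|\Lambda(\Theta)|$ over all $\Theta$ with $\|\Theta\|\le1$ that are annihilated by $\mathcal W(\U)$. For such a $\Theta$, write in a chart $\Theta\cdot\pa g=\sum_i\Theta^i\cdot\pa_ig$. The condition says that each $\Theta^i(x,\cdot)$ is a closed one-form on the fibre $\U_x$. This fibre retracts onto a Grassmannian, whose fundamental group is finite since $n\ge3$. So the forms are exact.

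Each point of $\mathrm{supp}\,\zeta$ has a coordinate neighborhood $U$ with the following property. There are a connected open set $O$ of matrices and a compact $O'\subseteq O$ such that $U\times O$ is relatively compact in $\U$ and $\M(\kappa)|_U\subseteq U\times O'$. Take a finite partition of unity subordinate to such neighborhoods, and absorb it and $\zeta$ into $\Theta$. This preserves exactness on the fibres.

Fix $q_*\in O$ and put $G^i(x,q)=\int_{q_*}^q\Theta^i(x,\cdot)$, integrating along any path in $O$. For $\tilde g\in\{g,g_1\}$ the chain rule gives
\[
\int\sum_i\Theta^i(x,\tilde g)\cdot\pa_i\tilde g\,dx=-\int\sum_i(\pa_{x^i}G^i)(x,\tilde g)\,dx .
\]
The $q$-differential of $\sum_i\pa_{x^i}G^i$ is $\sum_i\pa_{x^i}\Theta^i$, which is uniformly bounded on $U\times O$. As $O$ is connected, $\sum_i\pa_{x^i}G^i$ is Lipschitz in $q\in O'$, with a constant independent of $x$ and $\Theta$. The terms arising from $\nabla-\pa$ contain no derivative of $\tilde g$, so they are uniformly Lipschitz as well. Therefore $|\Lambda(\Theta)|\le C\|g-g_1\|_{L^1(V)}$.

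(ii) Otherwise the Hahn--Banach theorem gives $\Phi\in\HH$ with $\Lambda(\Phi)<0$ and $E(\Phi)\ge0$ for all $E\in\mathcal E(\U)$. By Lemma \ref{rigid}, $\Phi$ vanishes on $\U$. So $\Lambda(\Phi)=0$, a contradiction. \ep

\section{Consistency}\label{cons}

We can now prove the main result. It applies also in the cases where Theorem \ref{strongthm} rules out a strong model.

\begin{theorem}\label{main}
Let $g$ be any GT-metric of index $\nu$ on $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $g$ has a consistent model.
\item[(ii)] $X$ carries a generalized metric of index $\nu$.
\item[(iii)] Every $V\comp X$ carries a smooth metric of index $\nu$.
\end{itemize}
\end{theorem}

\pr (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) holds by definition.

(iii) $\Rightarrow$ (i): By Theorem \ref{strongthm} (i) we may assume $n\ge3$. Fix $k$, put $V=V_k$ and $\U=\M(2\kappa)|_V$, and choose $\zeta\in\CC_c^\infty(V)$ equal to $1$ on $V_{k-1}$. We correct in turn the metric, the connection and the curvature.

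\emph{The metric.} By (iii) there is a smooth section $P_0$ of $\mathrm{Gr}_\nu(TV)$. Let $\eta>0$, and let $y\in V$ be a Lebesgue point of $P(g)$. Working in an orthonormal frame near $y$, choose a smooth path $Q_s$ in $SO(n)$ with $Q_0=1$ and $Q_1P_0(y)Q_1^{-1}=P(g)(y)$. On a small closed ball about $y$ replace $P_0$ by $Q_\chi P_0Q_\chi^{-1}$. Here $\chi$ is a $[0,1]$-valued cut-off, supported in the interior and equal to $1$ off a set of relative volume $\eta$.

For all sufficiently small balls, the mean distance of the new section from $P(g)$ is at most $C\eta$. By Vitali's theorem, finitely many disjoint balls of this kind cover $V$ up to volume $\eta$. Thus $P(g)$ is an $L^1(V)$-limit of smooth sections. Lemma \ref{split} gives a smooth metric $g^{(1)}$ on $V$, with values in $\M(\kappa)$, for which $\|g^{(1)}-g\|_{L^1(V)}$ is as small as we like.

\emph{The connection.} By Proposition \ref{dense} (i), the functional $\Theta\mapsto(\Con_g-\Con_{g^{(1)}})(\zeta\Theta)$ is then as close as we like to an element of $\mathcal W(\U)$. Apply Lemma \ref{realize} (i) to this element. We obtain a smooth metric $g^{(2)}$ with graph in $\U$ such that $\|g^{(2)}-g\|_{L^1(V)}<1/k$ and
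\[
|\Con_{g^{(2)}}(\Theta)-\Con_g(\Theta)|\le\|\Theta\|/k
\]
for all $\Theta$ supported over $V_{k-1}$. For the $L^1$-bound note that $\U$ is bounded and that the metric is changed only on a set of arbitrarily small volume.

\emph{The curvature.} Put $\Lambda(\Phi)=(\Cur_g-\Cur_{g^{(2)}})(\zeta\Phi)$. By (\ref{ibp}), $\Lambda\in\HH^*$. Both graphs lie in the open set $\U$, so $\Lambda$ annihilates every $\Phi$ vanishing on $\U$. Proposition \ref{dense} (ii) and Lemma \ref{realize} (ii) now give a smooth metric $g_k$ with graph in $\U$ such that $\|g_k-g\|_{L^1(V)}<2/k$ and
\[
|\Con_{g_k}(\Theta)-\Con_g(\Theta)|\le2\|\Theta\|/k,\qquad
|\Cur_{g_k}(\Phi)-\Cur_g(\Phi)|\le\|\Phi\|/k
\]
for all test fields supported over $V_{k-1}$. The model that Lemma \ref{slow} builds from $(g_k)_k$ is consistent. \ep

The same tools show that ``strong implies consistent'' fails completely below $H^1$, even for smooth metrics.

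\begin{theorem}\label{flex}
Let $n\ge3$, let $g$ be a smooth metric of any index, and let $T$ be any distributional section of $\A$. Then $g$ has a model such that $g_\eps\to g$ locally uniformly and in $W^{1,p}_\loc$ for all $p<2$, while
\[
\Cur_{g_\eps}(\Phi)\to\langle T,\Phi(\cdot,g)\,dV\rangle\qquad\text{for all test fields }\Phi .
\]
In particular $\hat R_{abcd}\approx T_{abcd}$, and this relation persists when indices are raised and contracted, with $\hat g$ on the left and $g$ on the right.
\end{theorem}

\pr Choose smooth sections $T_k\to T$ of $\A$, and let $V$, $\zeta$ be as in the previous proof. Let
\[
\U=\{(x,q):x\in V,\ |q-g(x)|<\delta_k\},
\]
where $\delta_k\le1/k$ is so small that $\U\subseteq\M(\kappa)$. By Proposition \ref{dense} (ii), the functional
\[
\Lambda(\Phi)=\int\zeta\,\Phi(x,g)\cdot\big(T_k-\Riem(g)\big)\,dV
\]
lies in the closure of $\mathcal E(\U)$. Lemma \ref{realize} (ii), with $p=2-1/k$, gives $g_k$ with graph in $\U$, $\|g_k-g\|_{W^{1,p}(V)}<1/k$, and
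\[
\Big|\Cur_{g_k}(\Phi)-\int\Phi(x,g)\cdot T_k\,dV\Big|\le\|\Phi\|/k
\]
for $\Phi$ supported over $V_{k-1}$. Now apply Lemma \ref{slow}. \ep

The restriction $n\ge3$ is necessary. On a surface, the Gauss curvature times the area form is locally the differential of a connection one-form. That form converges in $L^1_\loc$ when the metrics converge uniformly and in $W^{1,1}_\loc$.

\section{Applications to general relativity}\label{gr}

In dimension four all our existence statements reduce to the classical condition for the existence of a Lorentzian metric.

\begin{corollary}\label{four}
Let $g$ be a Lorentzian GT-metric on $X$, where $n\ge4$ is even. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is noncompact or has Euler characteristic $\chi(X)=0$.
\item[(ii)] $g$ has a strong model.
\item[(iii)] $g$ has a consistent model.
\end{itemize}
\end{corollary}

\pr (i) $\Rightarrow$ (ii): By Theorem \ref{strongthm} (ii) we need a unit section of $F=TX\otimes L_g$, and we may assume that $X$ is compact. Since $n$ is even, $F$ and $TX$ have the same orientation bundle. The only obstruction is therefore the integer Euler number $e(F)$ (see \cite{St}, Part III). On the double cover which trivializes $L_g$, the bundle $F$ becomes the tangent bundle. So $2e(F)=\pm2\chi(X)=0$.

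(ii) $\Rightarrow$ (iii) was noted after Definition \ref{model}.

(iii) $\Rightarrow$ (i): If $X$ is compact, a model provides a smooth Lorentzian metric on $X$. Hence $\chi(X)=0$. \ep

Condition (i) is not automatic. Normalizing a vector field on $S^4$ with nondegenerate zeros gives a unit field $t\in H^1$, and $h-2\,t^\flat\otimes t^\flat$ is a Lorentzian GT-metric without any model.

The next example shows that the corollary cannot be obtained by convolution.

\begin{example}\label{hedgehog}{\rm
On $\R^n$, $n\ge3$, let $g=\delta-2\,\omega\otimes\omega$ with $\omega=x/|x|$. This is a Lorentzian GT-metric. Let $g'$ be a smooth symmetric tensor field which is uniformly close to $g$ on the unit sphere. Then $g'$ degenerates somewhere in the unit ball. Indeed, otherwise $P(g')$ would be spanned by a unit vector field on the ball whose restriction to the sphere is close to $\pm\omega$, and so has nonzero degree.

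Hence no convolution of $g$ with a strict delta net is a generalized metric, and the theorem of \cite{SV} does not apply. Nevertheless $g$ has a strong model if $n\ge4$. If $n=3$ it has a consistent model by Theorem \ref{main}, but no strong one by the proof of Theorem \ref{strongthm} (iii).}
\end{example}

Consequently, every Geroch--Traschen solution of Einstein's equations on a four-manifold admitting a smooth Lorentzian metric is an $H^1_\loc$-limit of smooth spacetimes. These form a generalized metric which solves the same equations in the sense of association. For a strong model, $\hat R_{ab}\approx0$ holds if and only if $R_{ab}=0$.

By contrast, Theorem \ref{flex} with $T=0$ shows that \emph{every} smooth spacetime of dimension at least three is $\CC^0$-associated with a generalized metric satisfying $\hat R_{abc}{}^d\approx0$. Field equations understood in the sense of association therefore say nothing about the limiting metric unless the regularization is controlled.

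This also marks the limits of our results. The models of Theorem \ref{main} depend on choices and are not given by a linear embedding, as Example \ref{hedgehog} shows for convolution. In the signatures of Theorem \ref{strongthm} (iii) we have not characterized the individual metrics that admit a strong model.

\end{document}
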